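# The deterministic particle method for the Landau–Coulomb equation: many-particle limit and error analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle method of Carrillo, Hu, Wang and Wu [8] is a widely used deterministic solver for the homogeneous Landau equation. It represents the solution by $N$ weighted particles, and moves them using the entropy of their distribution mollified at a width $\varepsilon$. For fixed $\varepsilon$, the limit $N\to\infty$ has been related to a regularized equation. Whether the method converges to the Landau equation itself, and how many particles this takes, has remained open.

We prove convergence for the Coulomb interaction without cutoff, for a class of large smooth data. We show that: 1. with the usual Gaussian mollifier, the method converges whenever its initial data converge in relative entropy, uniformly for all times, and at an algebraic rate on bounded time intervals. For random initial particles the condition is $N\varepsilon^3\to\infty$, and the grid scaling used in [8] is also covered. 2. With an exponential mollifier, the error on every bounded time interval is of the order of $\varepsilon$ plus the initial error, and well-prepared particles follow the exact characteristics.

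## 1 Introduction

Computing the effect of Coulomb collisions is a basic task in plasma simulation. Suppose we want to resolve a velocity distribution down to a length $\varepsilon$. A picture with this resolution has about $\varepsilon^{-3}$ pixels. Can we move roughly that many particles, by a deterministic rule, so that they keep representing the solution of the Landau equation?

The classical particle solvers are stochastic, and go back to binary collision algorithms such as [22]. The convergence of Kac's stochastic system in the Coulomb case has been studied recently in [10, 11]. A deterministic alternative was proposed by Carrillo, Hu, Wang and Wu [8]. They write the equation as a transport equation whose velocity involves the score $\nabla\log f$, and compute this score from a mollified empirical measure. The resulting ODE conserves mass, momentum and energy, dissipates an entropy, and has no collision noise. It has become a building block for particle-in-cell codes [1, 15].

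The theory of this method is less complete. The regularized equation that it discretizes was studied as a gradient flow in [5]. Its approximation by particles, with $\varepsilon$ fixed, was proved in [6]. Ilin [16] bounds the error of score-based solvers by a score-matching loss, which enters the estimate as an input. The recent preprint [17] analyzes a particle approximation for very soft and Coulomb potentials that is built on a regularized score estimator. To our knowledge, there is no proof that the method of [8] converges to the Landau equation. Even for the related blob methods for linear diffusion [4, 7], the general convergence results we know require $N$ to grow exponentially in a power of $1/\varepsilon$.

We give two results.

- The method converges to the Landau–Coulomb equation. The rate is algebraic, with an exponent that decreases in time for the Gaussian mollifier and is constant for the exponential one (Theorem 1). The number of particles needs only slightly to exceed $\varepsilon^{-3}$ (Corollaries 1 and 2), and the convergence is uniform on $[0,\infty)$ (Corollary 3).
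- With the exponential mollifier and well-prepared data, the particles stay, on average, within $O(\varepsilon)$ of the particles that follow the exact flow (Theorem 2).

The proof has parallels with the strategy by which Ding and Li [9] obtained the mean-field limit of Ensemble Kalman Inversion, where the coefficients also depend on the ensemble in a non-Lipschitz way. They insert a bridge, whose coefficients are read off the limiting PDE. They then bootstrap: starting from mere boundedness, each bound on the error is fed back to produce a better one. Theorem 2 is modeled on their comparison with the bridge, and we write the Osgood argument for Theorem 1 as an iteration like theirs. What we call the bridge is a velocity field in which the score is read off the Landau solution, and we measure the error in relative entropy.

Two coefficients are singular here, and an error bound $\lambda$ repairs both. The first is the Coulomb kernel. The bound forces the particles to look like a bounded density at all scales above $\lambda^{1/4}$, and closer pairs can be absorbed by the dissipation (Lemma 4 and Proposition 1). The second is the mollified score, which produces a commutator that is a priori of order one. The main new estimates show that it is in fact $O(\lambda\log(1/\lambda))$ for the Gaussian mollifier and $O(\lambda)$ for the exponential one (Lemmas 5 and 6). Proposition 2 combines these facts into the inequality that we iterate.

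Several ingredients have precedents. Relative entropy was used for the stability of the Landau equation by Tabary [21] and Ilin [16]. Commutators with the mollifier are central to the work of Oelschläger [19] and Lions and Mas-Gallic [18] on porous medium equations. Bounding an empirical measure above a small scale is a device of Hauray and Jabin [13], and controlling close pairs by the dissipation is in the spirit of Villani's H-solutions [23].

Section 2 describes the method and Section 3 states the main theorems. Section 4 applies them to grid data, random data and long times. Sections 5 and 6 contain the proofs, and two auxiliary arguments are left to the appendices.

## 2 Setup of the particle method

The homogeneous Landau equation with Coulomb interaction, for a probability density $f_t$ on $\mathbb R^3$, is

$$
\partial_tf+\operatorname{div}(fU)=0,\qquad
U_t(v)=-\int a(v-v_*)\big(\nabla\log f_t(v)-\nabla\log f_t(v_*)\big)f_t(v_*)\,dv_*,
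\tag{1}
$$

where

$$
a(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad a(0):=0 .
$$

### 2.1 The algorithm

Let $0<\varepsilon\le1$ and $\psi(z)=\varepsilon^{-3}\psi_1(z/\varepsilon)$. We consider two mollifiers:

$$
\text{(G)}\quad\psi_1(z)=(2\pi)^{-3/2}e^{-|z|^2/2},\qquad\qquad
\text{(E)}\quad\psi_1(z)=(8\pi)^{-1}e^{-|z|}.
$$

Throughout, $Z$ is a random vector with density $\psi_1$.

**Algorithm 1 (deterministic particle method).**

*Preparation.* Choose distinct points $v_1(0),\dots,v_N(0)$ and weights $w_i>0$ with $\sum_iw_i=1$.

*Run.* Define the empirical measure, the blob density and the approximate score by

$$
\mu_t=\sum_iw_i\delta_{v_i(t)},\qquad g_t=\psi*\mu_t,\qquad s_t=\psi*\nabla\log g_t,
\tag{2}
$$

and solve

$$
\dot v_i=-\sum_jw_j\,a(v_i-v_j)\big(s_t(v_i)-s_t(v_j)\big).
\tag{3}
$$

*Output.* The measure $\mu_t$ and the density $g_t$.

**Remark 1.** We make three comments.

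1. Sending $N\to\infty$ first and $\varepsilon\to0$ afterwards gives no information on the cost of the method. We therefore seek estimates that hold for every pair $(N,\varepsilon)$.
2. The mollifier in [8] is (G). The parameter called $\varepsilon$ there is our $\varepsilon^2$. We include (E) because it admits a better stability estimate.
3. We analyze the ODE (3) with the convolution in $s_t$ evaluated exactly. The errors of time stepping, and of numerical quadrature for this convolution, are not treated.

### 2.2 The dynamical system $\{v_i\}$

We write $z=v-v_*$ and, for a vector field $b$, $[b]=b(v)-b(v_*)$. Since $a(z)[s]$ changes sign when $v$ and $v_*$ are exchanged,

$$
\sum_iw_i\,b(v_i)\cdot\dot v_i=-\frac12\iint[b]\cdot a(z)[s]\,d\mu\,d\mu .
\tag{4}
$$

A constant $b$ gives conservation of momentum. The choice $b(v)=v$ gives conservation of energy, because $a(z)z=0$. The entropy $\mathcal E=\int g\log g$ satisfies $\nabla_{v_i}\mathcal E=w_is(v_i)$, so the choice $b=s$ shows that $\mathcal E$ is nonincreasing.

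**Lemma 1.** *System (3) has a unique global solution, and the particles remain distinct.*

The proof is in Appendix A.

## 3 Main theorems

We use the notation

$$
\langle v\rangle=(1+|v|^2)^{1/2},\qquad H(g|f)=\int g\log\frac gf,\qquad I(g)=\int\frac{|\nabla g|^2}{g},
$$

and $W_1$ is the Wasserstein distance of order one. Our assumption on the initial datum is the following.

**(A)** $f_0=e^{\ell_0}$ is a probability density, $\ell_0$ is smooth, all derivatives of $\ell_0$ of order at least two are bounded, and $f_0\le C_0e^{-\beta|v|^2}$ for some $C_0,\beta>0$.

No closeness to equilibrium is required. Examples are anisotropic Gaussians, finite mixtures of Gaussians with a common covariance, and normalized products of these with $e^u$, where $u$ and all its derivatives are bounded. Under (A), equation (1) has a unique global smooth solution $f$ (Section 5.1). We set

$$
\ell_t=\log f_t,\qquad H(t)=H(g_t|f_t),\qquad\lambda_{\rm in}=H(0)+\varepsilon^2 .
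$$

Unless stated otherwise, constants depend only on $f_0$ and the final time $T$. They never depend on $N$, $\varepsilon$, the weights or the initial points.

**Theorem 1 (Main result 1: convergence to the Landau equation).** *Assume (A) and let $T>0$. There are constants $C,\Lambda$ such that, if $H(0)\le1$, then for $0\le t\le T$*

$$
H(t)\le C\lambda_{\rm in}^{\alpha(t)},\qquad
\alpha(t)=\begin{cases}e^{-\Lambda t}&\text{in case (G)},\\ 1&\text{in case (E)}.\end{cases}
\tag{5}
$$

*Moreover,*

$$
\int\langle v\rangle^2|g_t-f_t|\,dv+W_1(\mu_t,f_t)\le C\lambda_{\rm in}^{\alpha(t)/2}.
\tag{6}
$$

The number of particles does not appear in this statement. Any configuration whose blob density approximates $f_0$ in relative entropy continues to approximate the solution. No separation of the particles is assumed.

We do not claim that the rates are optimal. The experiments in [8] suggest second order accuracy, while (6) gives at best first order in $\varepsilon$. We also do not know whether, in case (G), the exponent can be made independent of time for well-prepared data.

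The second theorem concerns individual particles. Let $\bar v_i$ follow the exact flow:

$$
\dot{\bar v}_i=U_t(\bar v_i),\qquad\bar v_i(0)=v_i(0).
$$

**Theorem 2 (Main result 2: convergence of trajectories).** *Assume (A), consider case (E), and let $T,K>0$. If $H(0)\le\min(1,K\varepsilon^2)$, then*

$$
\sum_iw_i\sup_{0\le t\le T}|v_i(t)-\bar v_i(t)|\le C_K\,\varepsilon ,
$$

*where $C_K$ depends only on $f_0$, $T$ and $K$.*

## 4 Grid data, random data and long times

Before turning to the proofs, we explain what Theorem 1 gives in the usual setups. We assume (A) and write $L=\|\nabla^2\ell_0\|_\infty$.

### 4.1 Grid setup

Following [8], take the points $v_i(0)=x_i$ of $h\mathbb Z^3\cap[-R,R]^3$, with weights

$$
w_i=\frac{h^3f_0(x_i)}{S},\qquad S=h^3\sum_jf_0(x_j).
$$

**Corollary 1.** *Let $h\le\varepsilon$, with $\varepsilon$ small enough and $R$ large enough depending on $f_0$. Then*

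$$
H(0)\le C\big(\varepsilon^2+e^{-\beta R^2/2}+\gamma\big),\qquad
\gamma=\begin{cases}e^{-2\pi^2\varepsilon^2/h^2}&\text{in case (G)},\\ h^2/\varepsilon^2&\text{in case (E)}.\end{cases}
$$

*In particular, the method converges whenever $\varepsilon\to0$, $h/\varepsilon\to0$ and $R\to\infty$.*

Take $R=2(\beta^{-1}\log(1/\varepsilon))^{1/2}$. In case (G), the choice $\varepsilon=0.8\,h^{0.99}$ used in [8] gives an $L^1$ error $O(\varepsilon^{\alpha(t)})$. So does $h=\varepsilon(\log(1/\varepsilon))^{-1/2}$, which uses $N=O(\varepsilon^{-3}\log^3(1/\varepsilon))$ particles. In case (E), the choice $h=\varepsilon^2$ gives an error $O(\varepsilon)$, and Theorem 2 applies.

*Proof.* The midpoint rule and the Gaussian decay of $f_0$ and $\nabla^2f_0$ give $S\ge1-Ch^2-Ce^{-\beta R^2/2}\ge1/2$. Hence

$$
\log(1/S)\le C\big(\varepsilon^2+e^{-\beta R^2/2}\big),
$$

and the second moment of $g_0$ is bounded.

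*Case (G).* Fix $y$, and set $p=\nabla\ell_0(y)$ and $\tilde\varepsilon^2=\varepsilon^2/(1-L\varepsilon^2)$. Taylor's formula for $\ell_0$ and completion of the square give

$$
f_0(x)\psi(y-x)\le f_0(y)\,(1-L\varepsilon^2)^{-3/2}e^{\tilde\varepsilon^2|p|^2/2}\,n(x),
$$

where $n$ is the Gaussian density with mean $y+\tilde\varepsilon^2p$ and covariance $\tilde\varepsilon^2\mathrm{Id}$. By Poisson summation,

$$
h^3\sum_{x\in h\mathbb Z^3}n(x)\le\sum_{k\in\mathbb Z^3}e^{-2\pi^2\varepsilon^2|k|^2/h^2}\le1+C\gamma .
$$

Thus $\log(g_0/f_0)(y)\le\log(1/S)+C\varepsilon^2\langle y\rangle^2+C\gamma$. Integrating against $g_0$ proves the claim.

*Case (E).* Let $Q_i$ be the cube of side $h$ centered at the lattice point $x_i$. On the set of pairs $(i,y)$, with $i$ ranging over the whole lattice, consider the probability densities

$$
w_i\psi(y-x_i)\qquad\text{and}\qquad f_0(y)\int_{Q_i}\psi(y-x)\,dx ,
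$$

where $w_i=0$ outside $[-R,R]^3$. Their $y$-marginals are $g_0$ and $f_0$. Relative entropy decreases under taking marginals. Applying Jensen's inequality to the logarithm of the integral over $Q_i$, we get

$$
H(0)\le\log\frac1S+\sum_iw_i\,\mathbb E\big(\ell_0(x_i)-\ell_0(x_i+\varepsilon Z)\big)
+\sup_{|y|\le h}\frac{\mathbb E\big(|\varepsilon Z+y|-|\varepsilon Z|\big)}{\varepsilon}.
$$

The middle term is at most $C\varepsilon^2$, since $\mathbb EZ=0$. For the last term we use $|x+y|-|x|\le(2x\cdot y+|y|^2)/(2|x|)$. The symmetry of $Z$ and $\mathbb E|Z|^{-1}<\infty$ then give the bound $Ch^2/\varepsilon^2$. ∎

### 4.2 Random setup

**Corollary 2.** *Let the $v_i(0)$ be independent with density $f_0$, and let $w_i=1/N$. For every $\theta\in(0,1)$ and $0\le t\le T$,*

$$
\mathbb E\|g_t-f_t\|_{L^1}\le C_\theta\big(\varepsilon^2+(N\varepsilon^3)^{-\theta}\big)^{\alpha(t)/2}.
$$

*Proof.* Let $\bar g=\mathbb Eg_0=\psi*f_0$. Then $\mathbb EH(0)=\mathbb EH(g_0|\bar g)+H(\bar g|f_0)$. Since $H(f_0(\cdot-y)|f_0)\le L|y|^2/2$, convexity gives $H(\bar g|f_0)\le C\varepsilon^2$.

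Next, $\mathbb Eg_0^2\le\bar g^2+C\bar g/(N\varepsilon^3)$ pointwise. Jensen's inequality and $\log(1+x)\le x^\theta/\theta$ yield

$$
\mathbb EH(g_0|\bar g)\le\int\bar g\log\frac{\mathbb Eg_0^2}{\bar g^2}\le C_\theta(N\varepsilon^3)^{-\theta}\int\bar g^{1-\theta}.
$$

The last integral is bounded by Hölder's inequality, because all moments of $\bar g$ are bounded. The $L^1$ bound in (6) is trivially true when $H(0)>1$, so we may take its expectation and use the concavity of $x\mapsto x^{\alpha(t)/2}$. ∎

The threshold $N\approx\varepsilon^{-3}$ cannot be lowered. If $N\varepsilon^3\to0$, choose $r\gg\varepsilon$ with $Nr^3\to0$. The balls of radius $r$ around the particles then carry almost all the mass of $g_t$ and almost none of the mass of $f_t$.

### 4.3 Long times

Let $M$ be the Maxwellian with the mass, momentum and energy of $f_0$. The H-theorem says that $H(f_t|M)$ is nonincreasing. By [3, Theorem 2], it tends to zero for initial data with finite entropy and finite moments of all orders.

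**Corollary 3.** *In both cases (G) and (E), along any sequence of discretizations with $\lambda_{\rm in}\to0$,*

$$
\sup_{t\ge0}\|g_t-f_t\|_{L^1}\to0 .
$$

*Proof.* The conservation laws show that $\int g_t\log M$ is constant. Hence $H(g_t|M)$ is nonincreasing. Fix $T$. For $t\ge T$, Pinsker's inequality gives

$$
\|g_t-f_t\|_{L^1}\le\sqrt{2H(g_T|M)}+\sqrt{2H(f_T|M)} .
$$

We have $|\log(f_T/M)|\le C\langle v\rangle^2$ by Lemma 2 below. Theorem 1 therefore gives

$$
H(g_T|M)=H(T)+\int g_T\log(f_T/M)\to H(f_T|M),
$$

and it also gives uniform convergence on $[0,T]$. The upper limit of the supremum is thus at most $2\sqrt{2H(f_T|M)}$. Now let $T\to\infty$. ∎

## 5 Proof of Theorem 1, Part I

The proof has two parts. In this section we build the bridge and compare it with the Landau velocity $U$. In the next one we compare it with the particle dynamics. We assume (A) and $H(0)\le1$, and work on $[0,T]$.

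### 5.1 Properties of the Landau equation

We rely on the following known result.

**Theorem 3 ([12, 14]).** *Let $f_0\ge0$ be smooth, and suppose that for some $\beta'>0$ each derivative of $f_0$ is $O(e^{-\beta'|v|^2})$. Then (1) has a unique global classical solution, and each Schwartz seminorm of $f_t$ is bounded on bounded time intervals.*

Global existence, uniqueness and the bounds at positive times are in [12, Theorem 1.2 and Section 2]. The bounds down to $t=0$ follow from [14, Theorem 1.1], which propagates Gaussian-weighted $H^k$ regularity for a short time, for every $k\ge4$.

We also need bounds on the logarithm of the solution. They are proved in Appendix B.

**Lemma 2.** *For $0\le t\le T$, the solution is positive and*

$$
|\nabla^2\ell_t|+|\nabla^3\ell_t|\le C,\qquad|\nabla\ell_t|\le C\langle v\rangle,\qquad|\ell_t|\le C\langle v\rangle^2,\qquad f_t\le Ce^{-\beta|v|^2/2}.
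$$

In particular $I(f_t)\le C$. The kernel $a(z)[\nabla\ell]$ is bounded and its gradient is $O(1/|z|)$, so $U$ and $\nabla U$ are bounded. Equation (1) reads

$$
\partial_t\ell=-\operatorname{div}U-U\cdot\nabla\ell .
\tag{7}
$$

### 5.2 A priori estimates

The weighted Pinsker inequality [2, Theorem 2.1] states that, for probability densities $g,f$ and a function $\phi\ge0$,

$$
\int\phi\,|g-f|\le\Big(\frac32+\log\int e^{2\phi}f\Big)\Big(\sqrt{H(g|f)}+\frac12H(g|f)\Big).
$$

With $\phi=\beta\langle v\rangle^2/8$ and Lemma 2, it gives

$$
\int\langle v\rangle^2|g_t-f_t|\le C\big(\sqrt{H(t)}+H(t)\big).
\tag{8}
$$

The bootstrap starts from the following bound, which contains no rate.

**Lemma 3.** *There are constants $C$ and $\bar\lambda$ such that, on $[0,T]$,*

$$
\int|v|^2d\mu_t\le\int|v|^2g_t\le C,\qquad H(t)+\varepsilon^2\le\bar\lambda .
$$

*Proof.* We have $\int|v|^2g_t=\int|v|^2d\mu_t+\varepsilon^2\mathbb E|Z|^2$. This quantity is conserved, and it is bounded at $t=0$ by (8). Next,

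$$
\mathcal E(t)\le\mathcal E(0)=H(0)+\int g_0\ell_0\le1+\log C_0 .
$$

Finally $H(t)=\mathcal E(t)-\int g_t\ell_t$, and $|\ell_t|\le C\langle v\rangle^2$. ∎

### 5.3 The bridge and the Landau velocity

We now fix a time $t$ and drop it from the notation. Suppose we know an error bound $\lambda$ at this time:

$$
H+\varepsilon^2\le\lambda\le\bar\lambda .
\tag{9}
$$

Set

$$
\eta=(\lambda/\bar\lambda)^{1/4}\in(0,1],\qquad\varphi=\sqrt g-\sqrt f .
$$

The squared Hellinger distance is at most the relative entropy. Together with two pointwise inequalities, this gives

$$
\|\varphi\|_2^2\le H,\qquad g\le2f+2\varphi^2,\qquad|g-f|\le2\sqrt f\,|\varphi|+\varphi^2 .
\tag{10}
$$

**Lemma 4.** *For all $v\in\mathbb R^3$ and $r>0$,*

$$
\mu(B_r(v))\le C\big((r+\varepsilon)^3+H\big).
\tag{11}
$$

*Under (9), it follows that $\mu(B_r(v))\le Cr^3$ for $r\ge\eta$, and*

$$
\sup_v\int\Big(\frac1{\eta+|v-v_*|}+\frac1{(\eta+|v-v_*|)^2}\Big)\mu(dv_*)\le C .
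\tag{12}
$$

*Proof.* We have $\mathbb P(|Z|\le1)\,\mu(B_r(v))\le\int_{B_{r+\varepsilon}(v)}g$. Then (10) and the boundedness of $f$ give (11). Under (9), $\varepsilon\le C\eta$ and $H\le C\eta^3$, which gives the second claim. For (12), sum over dyadic shells with radii between $\eta$ and $1$. The region $|v-v_*|\ge1$ contributes at most $2$. ∎

Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Split the kernel as

$$
a_{\rm far}(z)=\zeta(|z|/\eta)\,a(z),\qquad a_{\rm near}=a-a_{\rm far}.
$$

Let $\sigma=\psi*\nabla\ell$ be the mollified exact score. The bridge is the smooth velocity field

$$
V(v)=-\int\kappa(v,v_*)\,\mu(dv_*),\qquad\kappa(v,v_*)=a_{\rm far}(z)[\sigma].
\tag{13}
$$

It takes its collision partners from the particles and its score from the PDE.

**Proposition 1 (Linking the bridge with the PDE).** *Under (9),*

$$
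\|V\|_\infty+\|\nabla V\|_\infty+\|\nabla^2V\|_\infty\le C,\qquad
\|V-U\|_\infty+\|\nabla V-\nabla U\|_\infty\le C\sqrt\lambda .
$$

*Proof.* By Lemma 2, $\nabla\sigma$ and $\nabla^2\sigma$ are bounded, so $|[\sigma]|\le C|z|$. Also $|\nabla^ja_{\rm far}|\le C|z|^{-1-j}\mathbf 1_{|z|\ge\eta}$ for $j\le2$. Therefore, with derivatives in either variable,

$$
|\kappa|\le C,\qquad|\nabla\kappa|\le\frac C{\eta+|z|},\qquad|\nabla^2\kappa|\le\frac C{\eta+|z|}+\frac C{(\eta+|z|)^2}.
\tag{14}
$$

With (12), this proves the first claim. For the second, write $U-V=T_1+T_2+T_3$, where

$$
T_1=\int\kappa\,d(\mu-g),\qquad T_2=\int\kappa\,(g-f)\,dv_*,\qquad T_3=\int\big(\kappa-a[\nabla\ell]\big)f\,dv_* .
$$

*The term $T_1$.* We have

$$
T_1=-\varepsilon\,\mathbb E\int_0^1\!\!\int(Z\cdot\nabla_{v_*})\kappa(v,v_*+\tau\varepsilon Z)\,\mu(dv_*)\,d\tau .
$$

The bound (12) is uniform in its center, so (14) gives $|T_1|+|\nabla T_1|\le C\varepsilon$.

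*The term $T_2$.* By (10) and (14), $|T_2|\le C\sqrt H$, and

$$
|\nabla T_2|\le C\|\varphi\|_2\Big(\int\frac{f(v_*)}{|v-v_*|^2}\,dv_*\Big)^{1/2}+C\frac{\|\varphi\|_2^2}\eta\le C\sqrt\lambda+C\lambda^{3/4}\le C\sqrt\lambda .
$$

*The term $T_3$.* We have

$$
\kappa-a[\nabla\ell]=a_{\rm far}[\sigma-\nabla\ell]-a_{\rm near}[\nabla\ell].
$$

Since $\nabla^3\ell$ is bounded, $|\nabla\sigma-\nabla^2\ell|\le C\varepsilon$. The first kernel and its $v$-gradient are thus bounded by $C\varepsilon(1+|z|^{-1})$. The second kernel and its $v$-gradient are bounded by $C|z|^{-1}\mathbf 1_{|z|\le2\eta}$. Integrating against the bounded probability density $f$ gives

$$
|T_3|+|\nabla T_3|\le C(\varepsilon+\eta^2)\le C\sqrt\lambda .\qquad∎
$$

## 6 Proof of Theorem 1, Part II, and Theorem 2

It remains to compare the particle dynamics with the bridge. Define the score error and its dissipation by

$$
q=s-\sigma=\psi*\nabla\log(g/f),\qquad D=\frac12\iint[q]\cdot a(z)[q]\,d\mu\,d\mu\ \ge0 .
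$$

We also use the following function, which is increasing on $(0,\bar\lambda]$:

$$
\omega(\lambda)=\begin{cases}\lambda\log(e\bar\lambda/\lambda)&\text{in case (G)},\\ \lambda&\text{in case (E)}.\end{cases}
$$

**Proposition 2 (Linking the particles with the bridge).** *There is a constant $\Lambda$ such that, whenever (9) holds at a time $t\in[0,T]$,*

$$
H'(t)+\tfrac12D(t)\le\Lambda\,\omega(\lambda).
$$

We first derive the two theorems from this proposition.

*Proof of Theorem 1.* Suppose $H(t)+\varepsilon^2\le\lambda_n(t)\le\bar\lambda$ on $[0,T]$, with $\lambda_n$ continuous. By Proposition 2 and Lemma 3, the same is true of

$$
\lambda_{n+1}(t)=\min\Big\{\bar\lambda,\ \lambda_{\rm in}+\Lambda\int_0^t\omega(\lambda_n(\tau))\,d\tau\Big\}.
$$

We start from $\lambda_0\equiv\bar\lambda$, which is allowed by Lemma 3. Since $\lambda_1\le\lambda_0$ and $\omega$ is increasing, the bounds $\lambda_n$ decrease to a fixed point $\lambda_\infty$ of this recursion. (This iteration is a form of Osgood's lemma.)

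As long as $\lambda_\infty<\bar\lambda$, it solves $y'=\Lambda\omega(y)$ with $y(0)=\lambda_{\rm in}$. Solving this equation gives, on all of $[0,T]$,

$$
\lambda_\infty(t)\le e\bar\lambda\Big(\frac{\lambda_{\rm in}}{e\bar\lambda}\Big)^{e^{-\Lambda t}}\quad\text{in case (G)},\qquad
\lambda_\infty(t)\le\lambda_{\rm in}e^{\Lambda t}\quad\text{in case (E)}.
$$

This proves (5). Estimate (6) follows from (8), together with $W_1(\mu_t,g_t)\le\varepsilon\,\mathbb E|Z|$ and $W_1(g_t,f_t)\le\int|v||g_t-f_t|$. ∎

*Proof of Theorem 2.* Constants may now depend on $K$. By Theorem 1, (9) holds on $[0,T]$ with a constant $\lambda\le C\varepsilon^2$. Integrating Proposition 2 gives $\int_0^TD\,dt\le C\varepsilon^2$. We decompose

$$
\dot v_i-U(v_i)=(V-U)(v_i)-\int a_{\rm near}[\sigma]\,\mu(dv_*)-\int a\,[q]\,\mu(dv_*),
$$

where the integrals are evaluated at $v=v_i$. The first term is $O(\varepsilon)$ by Proposition 1. The second is $O(\eta^3)=O(\varepsilon^{3/2})$ by Lemma 4. We average the third over $i$, and treat two ranges of $|z|$ separately.

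- *Pairs with $|z|\le\varepsilon$.* In case (E) we have $|\nabla\psi|=\psi/\varepsilon$, and hence $|\nabla\log g|\le1/\varepsilon$. Therefore $|\nabla s|\le C\varepsilon^{-2}$ and $|a[q]|\le C\varepsilon^{-2}$. By (10),
$$
(\mu\otimes\mu)\{|z|\le\varepsilon\}\le C\iint_{|z|\le3\varepsilon}g(v)g(v_*)\le C(\varepsilon^3+H^2)\le C\varepsilon^3 .
$$
These pairs contribute at most $C\varepsilon$.

- *Pairs with $|z|>\varepsilon$.* By (11), $\mu(B_r(v))\le Cr^2$ for $\varepsilon\le r\le1$. Hence $\iint_{|z|>\varepsilon}|z|^{-1}d\mu\,d\mu\le C$. Since $|a[q]|^2=|z|^{-1}[q]\cdot a[q]$, the Cauchy–Schwarz inequality shows that these pairs contribute at most $C\sqrt D$.

Altogether, $\sum_iw_i\int_0^T|\dot v_i-U_t(v_i)|\,dt\le C\varepsilon$. Since $U$ is Lipschitz, Grönwall's inequality applied to each $v_i-\bar v_i$ finishes the proof. ∎

The rest of this section proves Proposition 2. We assume (9) throughout.

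### 6.1 The Fisher information of a Gaussian blob density

Write

$$
\rho=\sqrt g,\qquad\Delta_y(x)=\rho(x-y)-\rho(x).
$$

Since $\rho=\sqrt f+\varphi$ and $\|\nabla\sqrt f\|_2^2=I(f)/4\le C$, we have

$$
\|\Delta_y\|_2^2\le\big(2\|\varphi\|_2+|y|\,\|\nabla\sqrt f\|_2\big)^2\le C\lambda\big(1+|y|^2/\varepsilon^2\big).
\tag{15}
$$

We also use the identity

$$
g(x-y)-g(x)=2\rho(x)\Delta_y(x)+\Delta_y(x)^2 .
\tag{16}
$$

In case (G), the bound $\varepsilon^2I(g)\le3$ holds for every $\mu$. The next lemma shows that a small error improves it. The proof follows the pattern of Bernstein's inequality for band-limited functions.

**Lemma 5.** *In case (G), $\varepsilon^2I(g)\le C\lambda\log(e\bar\lambda/\lambda)$.*

*Proof.* We only use $g=\psi*\mu$ and (15), so by rescaling we may take $\varepsilon=1$. Let $\Omega\ge1$.

*Large values of the score.* Let $X\sim\mu$ be independent of $Z$. Then $\nabla\log g(x)=-\mathbb E(Z\mid X+Z=x)$. By Jensen's inequality,

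$$
\int g\,e^{|\nabla\log g|^2/4}\le\mathbb Ee^{|Z|^2/4}=2^{3/2}.
$$

Since $r^2\mathbf 1_{r>\Omega}\le Ce^{-\Omega^2/8}e^{r^2/4}$, we obtain

$$
I(g)\le J+Ce^{-\Omega^2/8},
\tag{17}
$$

where

$$
\xi=\nabla\log g\;\mathbf 1_{|\nabla\log g|\le\Omega},\qquad J=\int g|\xi|^2=\int\xi\cdot\nabla g .
$$

*Frequency splitting.* Fix an even function $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on the unit ball. Define the vector-valued kernel $P$ by $\hat P(k)=ik\,\chi(k/\Omega)$. By scaling,

$$
\int P=0,\qquad\int|P(y)|(1+|y|^2)\,dy\le C\Omega .
$$

The remainder $P'=\nabla\psi-P*\psi$ has Fourier transform $ik(1-\chi(k/\Omega))e^{-|k|^2/2}$, which is supported in $\{|k|\ge\Omega\}$. Since $\langle y\rangle^{-2}\in L^2(\mathbb R^3)$,

$$
\|P'\|_1\le C\|\widehat{P'}\|_{H^2}\le C\Big(\int_{|k|\ge\Omega}\langle k\rangle^6e^{-|k|^2}dk\Big)^{1/2}\le Ce^{-\Omega^2/4}.
$$

*Conclusion.* We have $\nabla g=P*g+P'*\mu$, and $P*g(x)=\int P(y)\big(g(x-y)-g(x)\big)dy$. Using $|\xi|\le\Omega$, (16) and (15),

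$$
\begin{aligned}
J&\le\int|P(y)|\Big(2\sqrt J\,\|\Delta_y\|_2+\Omega\|\Delta_y\|_2^2\Big)dy+\Omega\|P'\|_1\\
&\le C\Omega\sqrt{J\lambda}+C\Omega^2\lambda+Ce^{-\Omega^2/8}.
\end{aligned}
$$

As $J\le\Omega^2$ is finite, Young's inequality gives $J\le C\Omega^2\lambda+Ce^{-\Omega^2/8}$. Insert this in (17) and choose $\Omega^2=8\log(e\bar\lambda/\lambda)$. ∎

### 6.2 The commutator

Mollification does not commute with multiplication by $V$. The defect is

$$
\mathcal C(y)=\psi*(V\mu)(y)-g(y)V(y)=\int\psi(y-x)\big(V(x)-V(y)\big)\,\mu(dx).
$$

**Lemma 6.** *In both cases,*

$$
\Big|\int\nabla\log(g/f)\cdot\mathcal C\Big|\le C\omega(\lambda).
$$

*Proof.* We use repeatedly that $\nabla V$ and $\nabla^2V$ are bounded, by Proposition 1.

*Step 1: the contribution of $f$.* With $X\sim\mu$ independent of $Z$,

$$
\int\nabla\ell\cdot\mathcal C=\mathbb E\big[\nabla\ell(X+\varepsilon Z)\cdot\big(V(X)-V(X+\varepsilon Z)\big)\big].
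$$

Replacing $\nabla\ell(X+\varepsilon Z)$ by $\nabla\ell(X)$ costs $O(\varepsilon^2)$. After expanding $V$, the term linear in $Z$ has mean zero. What remains is at most $C\varepsilon^2\,\mathbb E|\nabla\ell(X)|$, which is $O(\varepsilon^2)$ by Lemmas 2 and 3. So it suffices to bound $\int\nabla\log g\cdot\mathcal C$.

*Step 2: expansion.* Write $\mathcal C=(\nabla V)\,j+r$, where

$$
j(y)=\int\psi(y-x)(x-y)\,\mu(dx),
$$

$$
r(y)=\int\psi(y-x)\big(V(x)-V(y)-\nabla V(y)(x-y)\big)\,\mu(dx).
$$

The last bracket is $O(|x-y|^2)$. By the Cauchy–Schwarz inequality,

$$
\|r/\rho\|_2^2\le C\iint\psi(y-x)|x-y|^4\,\mu(dx)\,dy\le C\varepsilon^4 .
\tag{18}
$$

*Step 3: case (G).* Here $j=\varepsilon^2\nabla g$. By (18) and Lemma 5,

$$
\Big|\int\nabla\log g\cdot\mathcal C\Big|\le C\varepsilon^2I(g)+C\varepsilon^2I(g)^{1/2}\le C\omega(\lambda).
$$

*Step 4: case (E).* Let $Y(z)=e^{-|z|/\varepsilon}/(4\pi\varepsilon^2|z|)$. Then

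$$
\hat Y=(1+\varepsilon^2|k|^2)^{-1},\qquad\hat\psi=(1+\varepsilon^2|k|^2)^{-2}.
$$

Differentiating $\hat\psi$ gives $z\psi(z)=-4\varepsilon^2\nabla(Y*\psi)(z)$. Thus $j=4\varepsilon^2\,\nabla Y*g$. We also have

$$
\int\nabla Y=0,\qquad\int\varepsilon|\nabla Y(y)|\big(1+|y|^2/\varepsilon^2\big)\,dy\le C .
$$

By (16),

$$
\nabla Y*g=2\rho\,(\nabla Y*\rho)+\int\nabla Y(y)\,\Delta_y^2\,dy .
$$

Recall that $|\nabla\log g|\le1/\varepsilon$, so that $\rho\in H^1$. The last integral contributes to $\int\nabla\log g\cdot(\nabla V)j$ at most

$$
C\int\varepsilon|\nabla Y(y)|\,\|\Delta_y\|_2^2\,dy\le C\lambda ,
$$

by (15). Since $\nabla\log g=2\nabla\rho/\rho$, we arrive at

$$
\int\nabla\log g\cdot\mathcal C=\int\nabla\rho\cdot F+O(\lambda),\qquad
F=16\varepsilon^2(\nabla V)(\nabla Y*\rho)+\frac{2r}\rho .
\tag{19}
$$

We estimate the two parts of $F$. The multipliers $\varepsilon|k|\hat Y$ and $\varepsilon^2|k|^2\hat Y$ are bounded by $\min(1,\varepsilon|k|)$. Plancherel's theorem and $\rho=\sqrt f+\varphi$ then give

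$$
\|\varepsilon\nabla Y*\rho\|_2+\|\varepsilon^2\nabla^2(Y*\rho)\|_2\le C\big(\|\varphi\|_2+\varepsilon\|\nabla\sqrt f\|_2\big)\le C\sqrt\lambda .
$$

The $y$-gradient of the bracket in the definition of $r$ is $O(|x-y|)$, and $|\nabla\psi|=\psi/\varepsilon$. Hence

$$
|\nabla r(y)|\le C\int\psi(y-x)\big(|x-y|+|x-y|^2/\varepsilon\big)\,\mu(dx).
$$

As in (18), this gives $\|\nabla r/\rho\|_2\le C\varepsilon$. Together with (18) and $|\nabla\rho|\le\rho/(2\varepsilon)$, we get $\|\nabla(r/\rho)\|_2\le C\varepsilon$. Therefore $F\in H^1$, with

$$
\|F\|_2\le C\varepsilon\sqrt\lambda,\qquad\|\operatorname{div}F\|_2\le C\sqrt\lambda .
$$

Finally,

$$
\Big|\int\nabla\rho\cdot F\Big|=\Big|\int\nabla\sqrt f\cdot F-\int\varphi\operatorname{div}F\Big|\le C\varepsilon\sqrt\lambda+C\lambda\le C\lambda .
$$

With (19), this completes the proof. ∎

### 6.3 Proof of Proposition 2

We have $H=\mathcal E-\sum_iw_i(\psi*\ell)(v_i)$, and $|\partial_t\ell|\le C\langle v\rangle$ by (7). Differentiating, and using (4) with $b=q$ and $s=q+\sigma$, we find

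$$
H'=\sum_iw_i\,q(v_i)\cdot\dot v_i-\int g\,\partial_t\ell
=-D-\frac12\iint[q]\cdot a[\sigma]\,d\mu\,d\mu-\int g\,\partial_t\ell .
\tag{20}
$$

We split $a=a_{\rm near}+a_{\rm far}$ in the middle term.

*Near pairs.* As matrices, $0\le a_{\rm near}\le a$. Young's inequality and Lemma 4 give

$$
\begin{aligned}
-\frac12\iint[q]\cdot a_{\rm near}[\sigma]\,d\mu\,d\mu
&\le\frac D2+\frac14\iint[\sigma]\cdot a_{\rm near}[\sigma]\,d\mu\,d\mu\\
&\le\frac D2+C\iint_{|z|\le2\eta}|z|\,d\mu\,d\mu
\le\frac D2+C\eta^4 .
\end{aligned}
\tag{21}
$$

By the choice of $\eta$, we have $\eta^4\le C\lambda$.

*Far pairs.* By antisymmetry and (13),

$$
-\frac12\iint[q]\cdot a_{\rm far}[\sigma]\,d\mu\,d\mu=\int q\cdot V\,d\mu=\int\nabla\log(g/f)\cdot(gV+\mathcal C).
$$

An integration by parts gives

$$
\int g\,\nabla\log(g/f)\cdot V=-\int g\,(\operatorname{div}V+V\cdot\nabla\ell).
$$

Insert these identities, (21) and (7) into (20), and apply Lemma 6. We obtain

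$$
H'+\frac D2\le C\omega(\lambda)+\int g\,\Theta,\qquad\Theta=\operatorname{div}(U-V)+(U-V)\cdot\nabla\ell .
$$

The function $\Theta$ has two useful properties. First, $\int f\Theta=\int\operatorname{div}(f(U-V))=0$. Second, $|\Theta|\le C\sqrt\lambda\,\langle v\rangle$ by Proposition 1 and Lemma 2. Hence, by (8) and (9),

$$
\int g\,\Theta=\int(g-f)\,\Theta\le C\sqrt\lambda\int\langle v\rangle|g-f|\le C\lambda .
$$

Since $\lambda\le\omega(\lambda)$, the proposition follows. ∎

## Appendix A. Absence of collisions

We prove Lemma 1. In this appendix only, constants may depend on $\varepsilon$, the weights and the initial points.

For bounded configurations, $\log g(x)$ is locally Lipschitz in $(x,v_1,\dots,v_N)$, with gradient $O(\langle x\rangle)$. Thus $s(v)=\int\nabla\psi(y)\log g(v-y)\,dy$ is locally Lipschitz in $(v,v_1,\dots,v_N)$. So (3) has a unique maximal solution in the open set of configurations with distinct points.

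Conservation of energy bounds the $v_i$. The Lipschitz bound on $s$ then bounds $a(z)[s]$, and hence the $\dot v_i$. Suppose the maximal time $t_*$ is finite. Then each $v_i$ has a limit at $t_*$, and at least two of these limits coincide. Let $\mathcal I$ be the set of all indices with this common limit. Let $m$ be the weighted mean of these particles, and set

$$
\Sigma=\sum_{i\in\mathcal I}w_i|v_i-m|^2>0 .
$$

Interactions within $\mathcal I$ do not contribute to $\Sigma'$, by antisymmetry and $a(z)z=0$. The other particles generate a velocity field $b$ that is uniformly Lipschitz near the common limit, for $t$ close to $t_*$. Therefore

$$
\Sigma'=2\sum_{i\in\mathcal I}w_i(v_i-m)\cdot\big(b(v_i)-b(m)\big)\ge-C\Sigma .
$$

This contradicts $\Sigma(t)\to0$ as $t\to t_*$. ∎

## Appendix B. Bounds on the logarithm of the solution

We prove Lemma 2, using Oleinik's theory of degenerate parabolic equations [20, Sections 3.1–3.2] in the following form. Let $A$, $b$, $c$ and all their $v$-derivatives be bounded and continuous on $[0,T]\times\mathbb R^3$, with $A$ symmetric and nonnegative. Then

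$$
\partial_tk=A:\nabla^2k+b\cdot\nabla k+ck,\qquad k(0,\cdot)=1,
$$

has a classical solution that is bounded together with all its $v$-derivatives. Bounded classical solutions of such equations obey the comparison principle. No ellipticity is required.

Under (A), each derivative of $f_0$ is $O(e^{-\beta|v|^2/2})$, so Theorem 3 applies. In nondivergence form, (1) reads

$$
\partial_tf=A:\nabla^2f+8\pi f^2,\qquad A=a*f .
$$

Split $a$ into a compactly supported integrable part and a smooth part whose derivatives of order $j$ are $O(\langle z\rangle^{-1-j})$. Since $f_t$ is bounded in the Schwartz space, we get

$$
|\nabla^jA|\le C_j\langle v\rangle^{-1-j},\qquad j\ge0 .
\tag{22}
$$

Define

$$
m(t,v)=\int_0^t\Big(A:\big(\nabla^2\ell_0+\nabla\ell_0\otimes\nabla\ell_0\big)+8\pi f\Big)\,d\tau,\qquad\Phi=\ell_0+m .
$$

By (22) and $|\nabla\ell_0|\le C\langle v\rangle$, we have $|m|\le C\langle v\rangle$, and all $v$-derivatives of $m$ of order at least one are bounded. It follows that

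$$
b=2A\nabla\Phi,\qquad c=A:\big(\nabla^2m+2\nabla\ell_0\otimes\nabla m+\nabla m\otimes\nabla m\big)
$$

are bounded together with all their $v$-derivatives. Let $k$ be the corresponding solution. By comparison, $e^{-Ct}\le k\le e^{Ct}$.

A direct computation shows that $\tilde f=e^\Phi k$ solves the linear problem

$$
\partial_t\tilde f=A:\nabla^2\tilde f+8\pi f\tilde f,\qquad\tilde f(0)=f_0 .
$$

It is bounded, because $e^\Phi\le C_0e^{-\beta|v|^2+C\langle v\rangle}$. The function $f$ is a bounded solution of the same linear problem, so $f=\tilde f$. Hence

$$
\ell=\ell_0+m+\log k ,
$$

and all the bounds of Lemma 2 follow. ∎
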